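\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb}
\newcommand{\mcl}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}
\newcommand{\bdy}{\partial}
\newcommand{\len}{\operatorname{len}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Var}{\operatorname{Var}}

\title{A short proof of the conformal covariance of the\\ Liouville quantum gravity metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gwynne and Miller proved that for $\gamma\in(0,2)$, the $\gamma$-Liouville quantum gravity (LQG) metric obeys the LQG coordinate change formula under every fixed conformal map. We give a short proof of their theorem, starting from the same axioms for the metric. The main step is a deterministic comparison principle for length metrics, which gives the sharp Lipschitz constant without knowing beforehand that the constant is finite. As a result, we need no bi-Lipschitz criterion, no geodesics, and no estimates for LQG distances. The probabilistic part of the proof consists of an application of Lusin's theorem and a H\"older inequality for Gaussian vectors.
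\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Fix $\gamma\in(0,2)$ and let $h$ be a variant of the Gaussian free field (GFF) on a domain $U\subset\BB C$. Liouville quantum gravity (LQG) is the random geometry with formal metric tensor $e^{\gamma h}(dx^2+dy^2)$. If $\phi:U\to\phi(U)$ is conformal, i.e., holomorphic and injective, then the field
\begin{equation}\label{eqn-field}
h^\phi:=h\circ\phi^{-1}+Q\log|(\phi^{-1})'|,\qquad Q:=\frac2\gamma+\frac\gamma2,
\end{equation}
should describe the same surface in new coordinates. Duplantier and Sheffield~\cite{DS} showed that this is so for the area measure.

The LQG distance function $D_h$ was constructed in the series of works~\cite{DDDF,GMlocal,DFGPS,GMconf,GMunique}. The construction shows that $D_h$ respects~\eqref{eqn-field} when $\phi$ is affine. General conformal maps were treated by Gwynne and Miller in~\cite{GMcov}. Their proof has three stages. First, $D_h$ is close at small scales to the pullback of $D_{h^\phi}$. Second, the two metrics are bi-Lipschitz equivalent, by the general criterion~\cite[Theorem 1.6]{GMlocal}. Third, the optimal Lipschitz constant is one. The last stage follows geodesics across thin annuli, and relies on an estimate from~\cite{GMunique} to decide from local information whether a path is a geodesic. More recently, Devlin~\cite{Dev} showed that a version of the metric satisfies the formula for all conformal maps simultaneously. He uses the almost sure convergence of Liouville first passage percolation and an adaptation of the multiscale argument of~\cite{GMcov}. We do not address this stronger statement.

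The aim of this paper is to give a simpler proof of the theorem of~\cite{GMcov}. We replace the second and third stages by one elementary lemma about length metrics, and we shorten the first. Apart from the defining properties of $D_h$, we use only textbook analysis and probability and the basic properties of the GFF, for which see~\cite{She,BP}.

\subsection{Main result}

A \emph{domain} is a connected open subset of $\BB C$. A metric $D$ on a domain $U$ is \emph{continuous} if it induces the Euclidean topology. We give the set of such metrics the local uniform topology on $U\times U$. Write $\len(P;D)$ for the $D$-length of a path $P$. For $V\subset U$, the \emph{internal metric} $D(z,w;V)$ is the infimum of $\len(P;D)$ over paths in $V$ from $z$ to $w$. We call $D$ a \emph{length metric} if $D=D(\cdot,\cdot;U)$.

Let $\xi=\gamma/d_\gamma>0$, where $d_\gamma$ is the LQG dimension exponent of~\cite{DG}. Its value will play no role. For a continuous function $f:U\to\BB R$, set
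\[
(e^{\xi f}\cdot D)(z,w):=\inf_P\int_0^{\len(P;D)}e^{\xi f(P(t))}\,dt,
\]
where $P$ ranges over paths from $z$ to $w$ parameterized by $D$-length.

A \emph{GFF plus a continuous function} on $U$ is the sum of a zero-boundary or whole-plane GFF and a random continuous function on $U$. The function may depend on the GFF and need not be bounded. By the Markov property and conformal invariance of the GFF, this class of fields is preserved by restriction to subdomains and by~\eqref{eqn-field}. Moreover, each such field can be realized as $h|_U+f$, with $h$ a whole-plane GFF and $f$ continuous on $U$.

Our starting point is the same as that of~\cite{GMcov}.

\begin{thm}[\cite{GMunique}]\label{thm-axioms}
The $\gamma$-LQG metric is given, for each domain $U$, by a measurable map $h\mapsto D_h$ from distributions on $U$ to continuous metrics on $U$. It has the following properties whenever $h$ is a GFF plus a continuous function on $U$.
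\begin{enumerate}
\item[\textup{I.}] \textbf{Length space.} Almost surely, $D_h$ is a length metric.
\item[\textup{II.}] \textbf{Locality.} For each deterministic domain $V\subset U$, a.s.\ $D_{h|_V}=D_h(\cdot,\cdot;V)$.
\item[\textup{III.}] \textbf{Weyl scaling.} For each continuous $f:U\to\BB R$, possibly random and dependent on $h$, a.s.\ $D_{h+f}=e^{\xi f}\cdot D_h$.
\item[\textup{IV$'$.}] \textbf{Affine coordinate change.} For each deterministic map $S(z)=az+b$ with $a,b\in\BB C$ and $a\ne0$, a.s.\ $D_{h^S}(S(z),S(w))=D_h(z,w)$ for all $z,w\in U$.
\end{enumerate}
\end{thm}

For $U=\BB C$ this is~\cite[Theorem 1.2 and Corollary 1.3]{GMunique}, where locality means that $D_h(\cdot,\cdot;V)$ is determined by $h|_V$. On other domains the metric is \emph{defined} from that of a whole-plane GFF $h$ by
\[
D_{h|_U+f}:=e^{\xi f}\cdot D_h(\cdot,\cdot;U).
\]
This is a measurable function of the field and inherits Axioms I--III; see~\cite[Remark 1.5]{GMunique}, \cite[Remark 1.2]{GMconf}, and~\cite[Section 1.2]{GMcov}. It also inherits Axiom IV$'$, since taking internal metrics and reweighting lengths both commute with isometries.

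\begin{thm}[{\cite[Theorem 1.3]{GMcov}}]\label{thm-main}
Let $U\subset\BB C$ be a domain, let $\phi:U\to\phi(U)$ be a deterministic conformal map, and let $h$ be a GFF plus a continuous function on $U$. Almost surely,
\[
D_h(z,w)=D_{h\circ\phi^{-1}+Q\log|(\phi^{-1})'|}\bigl(\phi(z),\phi(w)\bigr),\qquad\forall z,w\in U.
\]
\end{thm}

The statement for a disconnected open set follows by considering each component separately.

\subsection{Outline}

Let $h$ be a whole-plane GFF and put
\[
D_h^\phi(z,w):=D_{h^\phi}(\phi(z),\phi(w)),\qquad z,w\in U.
\]
This is a continuous length metric on $U$. By Weyl scaling and symmetry, it will be enough to prove that $D_h^\phi\le L D_{h|_U}$ for each $L>1$. Roughly speaking, we call a ball \emph{good} if this inequality holds for crossings of the annulus around it, and its boundary circle is not too large compared with these crossings.

In \textbf{Section~\ref{sec-small}} we show that a small ball is good with high probability, on an event which depends only on the field in an annulus. After rescaling, $\phi$ is close to the identity, so what is needed is continuity of the metric in the conformal map. This comes from Lusin's theorem, because the law of the zero-boundary part of the transformed field does not depend on the map.

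In \textbf{Section~\ref{sec-proof}} we deduce that a.s.\ every point lies in arbitrarily small good balls. We then show that this property implies the desired inequality for any two continuous length metrics (Lemma~\ref{lem-compare}). This lemma is the main simplification. It allows the Lipschitz constant to be infinite at the outset, so no bi-Lipschitz theorem is needed. It also works along arbitrary paths rather than geodesics. We can therefore define our events using internal metrics, which makes them automatically local.

Several ideas are taken from earlier work. From~\cite{GMcov} we keep the plan of rescaling, placing good annuli around every point, and improving a supposedly optimal Lipschitz constant, as well as the reduction to a one-sided inequality. The comparison of the diameter of a circle with the distance across an annulus is the hypothesis of~\cite[Theorem 1.6]{GMlocal}. Near-independence across concentric annuli is due to Miller and Qian~\cite{MQ}; see also~\cite[Lemma 3.1]{GMlocal}. We derive the form we need from a Gaussian H\"older inequality of Chen, Dafnis, and Paouris~\cite{CDP}, and we include a proof of that inequality.

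\subsection{Basic notation}

We write $B_r(z)$ for the open Euclidean ball and $\BB A_{r,s}(z):=B_s(z)\setminus\ol{B_r(z)}$. The center is omitted when it is $0$. We write $\diam(K;D)$ for the $D$-diameter of $K$, and $(f,g)_\nabla:=\frac1{2\pi}\int\nabla f\cdot\nabla g$ for the Dirichlet inner product. In~\eqref{eqn-field}, the field is first restricted to the domain of the map if necessary. The chain rule gives $(h^{\phi_1})^{\phi_2}=h^{\phi_2\circ\phi_1}$.

From now on $U$ and $\phi$ are fixed, $h_r(z)$ denotes the average of $h$ over $\bdy B_r(z)$, and $h$ is a whole-plane GFF with $h_1(0)=0$. The rescaled field
\[
h^{z,r}:=h(z+r\,\cdot)-h_r(z)
\]
has the same law as $h$.

\section{Comparison of the two metrics at small scales}\label{sec-small}

In this section we show that small balls are likely to have the following property.

\begin{defn}\label{def-good}
Let $D$ and $\wt D$ be continuous length metrics on $U$ and let $A,L>0$. A ball $B_r(z)$ with $\ol{B_{2r}(z)}\subset U$ is \emph{$(A,L)$-good} for $(D,\wt D)$ if every path $P$ in $\ol{\BB A_{r,2r}(z)}$ from a point $u\in\bdy B_r(z)$ to a point $v\in\bdy B_{2r}(z)$ satisfies
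\begin{equation}\label{eqn-good}
\wt D(u,v)\le L\len(P;D)\qquad\text{and}\qquad \diam(\bdy B_r(z);\wt D)\le A\len(P;D).
\end{equation}
\end{defn}

\begin{prop}\label{prop-small}
For each $L>1$ and $\ep\in(0,1)$, there exists $A>0$ such that the following holds. For each compact $K\subset U$ there exists $R_K>0$ such that for all $z\in K$ and $r\in(0,R_K]$, there is an event
\[
E_r(z)\in\sigma\bigl(h^{z,r}|_{\BB A_{1/4,4}}\bigr),\qquad \BB P[E_r(z)]\ge1-\ep,
\]
on which $B_r(z)$ is a.s.\ $(A,L)$-good for $(D_{h|_U},D_h^\phi)$.
\end{prop}

\subsection{Conformal maps close to the identity}

Let $W:=\BB A_{1/2,3}$. For $\eta\in(0,1/4]$, let $\mcl C_\eta$ be the set of conformal maps $\theta$ on $B_5$ with $\sup_{w\in B_5}|\theta(w)-w|\le\eta$. Any such map satisfies
\begin{equation}\label{eqn-inclusions}
B_4\subset\theta(B_5),\qquad \theta(\ol{\BB A_{1,2}})\subset W,\qquad \theta^{-1}(W)\subset\BB A_{1/4,4},
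\end{equation}
where the first inclusion follows from Rouch\'e's theorem. We can therefore define
\[
d_h(u,v):=D_{h|_W}(u,v),\qquad d_h^\theta(u,v):=D_{h^\theta|_W}(\theta(u),\theta(v)),\qquad u,v\in\ol{\BB A_{1,2}}.
\]
By~\eqref{eqn-inclusions}, both are measurable functions of $h|_{\BB A_{1/4,4}}$.

\begin{lem}\label{lem-cont}
If $\theta_n\in\mcl C_{\eta_n}$ and $\eta_n\to0$, then $\sup|d_h^{\theta_n}-d_h|\to0$ in probability.
\end{lem}

\begin{proof}
We use the following standard fact. Suppose that $X,X^1,X^2,\dots$ are identically distributed random elements of a Polish space and that $X^n\to X$ a.s. Then
\begin{equation}\label{eqn-lusin}
\Phi(X^n)\to\Phi(X)\quad\text{in probability}
\end{equation}
for every Borel map $\Phi$ into a separable metric space. Indeed, by Lusin's theorem, $\Phi$ is uniformly continuous on a compact set which contains $X$ with probability as close to one as we like. This set contains each $X^n$ with the same probability.

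\medskip\noindent\textit{Step 1: the zero-boundary parts.}
By Cauchy's estimates, $\theta_n$ and $\theta_n^{-1}$ converge to the identity locally uniformly on $B_4$, together with all derivatives. Hence a.s.\ both $h\circ\theta_n^{-1}$ and $h^{\theta_n}$ converge to $h$ as distributions on $B_4$.

Choose an orthonormal basis $(e_j)$ of $(H_0^1(B_4),(\cdot,\cdot)_\nabla)$ consisting of smooth compactly supported functions, and set
\[
X_j^n:=(h\circ\theta_n^{-1},e_j)_\nabla=(h,e_j\circ\theta_n)_\nabla,\qquad X_j:=(h,e_j)_\nabla.
\]
The Dirichlet inner product is conformally invariant, so each $X^n=(X^n_j)_j$ is an i.i.d.\ standard Gaussian sequence, as is $X=(X_j)_j$. Also, $X^n\to X$ a.s.\ in $\BB R^{\BB N}$. The series $g_n:=\sum_jX_j^ne_j$ and $g:=\sum_jX_je_j$ converge a.s.\ in $H^{-1}(B_4)$ and are zero-boundary GFFs on $B_4$. They are the zero-boundary parts in the Markov decompositions of $h\circ\theta_n^{-1}$ and $h$ on $B_4$. Since $\log|(\theta_n^{-1})'|$ is harmonic, we have
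\[
h^{\theta_n}|_{B_4}=g_n+f_n,\qquad h|_{B_4}=g+f,
\]
with $f_n$ and $f$ harmonic on $B_4$.

\medskip\noindent\textit{Step 2: convergence of the metrics.}
It suffices to find, within any subsequence, a further subsequence along which the convergence holds a.s. Let $q$ range over the polynomials on $\BB R^2$ with rational coefficients. The field $g$ and the countably many metrics $D_{(g+q)|_W}$ are Borel functions of $X$. By~\eqref{eqn-lusin}, we can pass to a subsequence along which a.s.
\[
g_n\to g\ \text{ in }H^{-1}(B_4),\qquad D_{(g_n+q)|_W}\to D_{(g+q)|_W}\ \text{ locally uniformly, for every $q$}.
\]
Then $f_n\to f$ as distributions. Since these functions are harmonic, $f_n\to f$ uniformly on $\ol W$. By Axiom III,
\[
\left|\log\frac{D_{h^{\theta_n}|_W}}{D_{(g_n+q)|_W}}\right|\le\xi\sup_W|f_n-q|,\qquad
\left|\log\frac{D_{h|_W}}{D_{(g+q)|_W}}\right|\le\xi\sup_W|f-q|
\]
off the diagonal. Let $n\to\infty$, and then let $q$ approach $f$ uniformly on $\ol W$. This shows that $D_{h^{\theta_n}|_W}\to D_{h|_W}$ locally uniformly on $W\times W$. The lemma follows, since the limit is continuous and $\theta_n$ converges uniformly to the identity.
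\end{proof}

\subsection{Rescaling}

\begin{proof}[Proof of Proposition~\ref{prop-small}]
\textit{Step 1: the event at unit scale.}
Let $E(h,\theta)$ be the event that
\begin{equation}\label{eqn-event}
\begin{gathered}
d_h^\theta(u,v)\le L\,d_h(u,v),\qquad\forall u\in\bdy B_1,\ v\in\bdy B_2,\\
\diam(\bdy B_1;d_h^\theta)\le A\,d_h(\bdy B_1,\bdy B_2).
\end{gathered}
\end{equation}
It is determined by $h|_{\BB A_{1/4,4}}$. Since $D_{h|_W}$ is a continuous metric, $m:=d_h(\bdy B_1,\bdy B_2)$ is positive and $\diam(\bdy B_1;d_h)$ is finite. Choose $A$ so that
\[
\BB P\bigl[\diam(\bdy B_1;d_h)\le(A-L)m\bigr]\ge1-\ep/2.
\]
By Lemma~\ref{lem-cont}, we can choose $\eta\in(0,1/4]$ so that
\[
\BB P\bigl[\sup|d_h^\theta-d_h|\le(L-1)m\bigr]\ge1-\ep/2,\qquad\forall\theta\in\mcl C_\eta.
\]
Together these two events imply~\eqref{eqn-event}. Thus $\BB P[E(h,\theta)]\ge1-\ep$ for every $\theta\in\mcl C_\eta$.

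\medskip\noindent\textit{Step 2: the event at scale $r$.}
For $z\in K$ and $r>0$, let
\[
T(w):=z+rw,\qquad S(w):=\phi(z)+r\phi'(z)w,\qquad \theta:=S^{-1}\circ\phi\circ T.
\]
By Taylor's theorem, there exists $R_K>0$ such that $B_{5r}(z)\subset U$ and $\theta|_{B_5}\in\mcl C_\eta$ whenever $z\in K$ and $r\le R_K$. Write $\wt h:=h^{z,r}$ and define $E_r(z):=E(\wt h,\theta)$. This event has the required measurability and, since $\wt h$ has the law of $h$, the required probability.

Put $c:=h_r(z)+Q\log r$, so that $(\wt h+c)^T=h$. Since $S\circ\theta=\phi\circ T$, we also have $(\wt h^\theta+c)^S=h^\phi$ on $\phi(B_{5r}(z))\supset S(W)$. Axioms II, III, and IV$'$ therefore show that a.s., for all $u,v\in\ol{\BB A_{1,2}}$,
\begin{align*}
e^{\xi c}d_{\wt h}(u,v)&=D_{h|_U}\bigl(T(u),T(v);T(W)\bigr),\\
e^{\xi c}d_{\wt h}^\theta(u,v)&=D_{h^\phi}\bigl(\phi(T(u)),\phi(T(v));S(W)\bigr)\ge D_h^\phi(T(u),T(v)).
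\end{align*}
A path in $\ol{\BB A_{r,2r}(z)}$ from $T(u)$ to $T(v)$ lies in $T(W)$, so its $D_{h|_U}$-length is at least $e^{\xi c}d_{\wt h}(u,v)$. Multiplying~\eqref{eqn-event} for $\wt h$ by $e^{\xi c}$ now gives~\eqref{eqn-good}.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

We will turn Proposition~\ref{prop-small} into the following global inequality.

\begin{prop}\label{prop-one-sided}
Almost surely, $D_h^\phi(z,w)\le D_{h|_U}(z,w)$ for all $z,w\in U$.
\end{prop}

We first check that this is sufficient.

\begin{proof}[Proof of Theorem~\ref{thm-main}, assuming Proposition~\ref{prop-one-sided}]
Denote the field in the theorem by $\wh h$, and realize it as $h|_U+f$ with $f$ continuous. Then $\wh h^\phi=h^\phi+f\circ\phi^{-1}$. The operation $D\mapsto e^{\xi f}\cdot D$ is monotone, so Axiom III gives
\[
D_{\wh h^\phi}(\phi(\cdot),\phi(\cdot))=e^{\xi f}\cdot D_h^\phi\le e^{\xi f}\cdot D_{h|_U}=D_{\wh h}.
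\]
The domain, the map, and the field were arbitrary. We may thus apply the same inequality to $\phi(U)$, $\phi^{-1}$, and $\wh h^\phi$, which gives the reverse bound.
\end{proof}

\subsection{Every point lies in small good balls}

The following inequality is a case of~\cite[Theorem 1(i)]{CDP}, which is a form of the Brascamp--Lieb inequality. We prove it by the martingale method that Neveu~\cite{Nev} used for hypercontractivity.

\begin{lem}\label{lem-holder}
Let $H_1,\dots,H_n$ be linear spaces of jointly Gaussian centered random variables and let $p\ge1$. Suppose that $\Var(\sum_kY_k)\le p\sum_k\Var(Y_k)$ whenever $Y_k\in H_k$. Then
\[
\BB P\Bigl[\bigcap_kF_k\Bigr]\le\prod_k\BB P[F_k]^{1/p}\qquad\text{for all events }F_k\in\sigma(H_k).
\]
\end{lem}

\begin{proof}
By approximating the events, we may assume that each $H_k$ is finite dimensional. Identify $H_1+\dots+H_n$ isometrically with $\BB R^N$, and realize the variable corresponding to $v\in\BB R^N$ as $v\cdot\beta(1)$, where $\beta$ is a standard Brownian motion in $\BB R^N$. For $\delta>0$, let $M_k(t):=\delta+\BB P[F_k\mid\beta|_{[0,t]}]$. The event $F_k$ depends only on the orthogonal projection of $\beta$ onto $H_k$. Hence the martingale representation theorem gives $dM_k=M_k\,v_k\cdot d\beta$ with $v_k(t)\in H_k$. By It\^o's formula, the drift of $M:=\prod_kM_k^{1/p}$ is
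\[
\frac{M}{2p^2}\Bigl(\Bigl|\sum_kv_k\Bigr|^2-p\sum_k|v_k|^2\Bigr)\le0.
\]
Since $M$ is bounded, it is a supermartingale. So $\BB P[\bigcap_kF_k]\le\BB E[M(1)]\le\prod_k(\delta+\BB P[F_k])^{1/p}$, and we let $\delta\to0$.
\end{proof}

Set $r_k:=25^{-k}$.

\begin{lem}\label{lem-annuli}
There is a universal constant $p\ge1$ such that for each $z\in\BB C$ and each finite family of events $F_k\in\sigma(h^{z,r_k}|_{\BB A_{1/4,4}})$, indexed by distinct integers $k$, we have $\BB P[\bigcap_kF_k]\le\prod_k\BB P[F_k]^{1/p}$.
\end{lem}

\begin{proof}
Let $H_k$ consist of the variables $(h,\rho_k)$ with $\rho_k\in C_c^\infty(\BB A_{r_k/4,4r_k}(z))$ and $\int\rho_k=0$. These variables determine $h$ modulo additive constant on this annulus, which contains $\bdy B_{r_k}(z)$. Thus $F_k\in\sigma(H_k)$ up to a null set, and we only need to verify the hypothesis of Lemma~\ref{lem-holder}. Recall that for a test function $\rho$ with integral zero,
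\begin{equation}\label{eqn-dual}
\Var(h,\rho)=\sup\Bigl\{\Bigl(\int\rho\psi\Bigr)^2:\psi\in C_c^\infty(\BB C),\ (\psi,\psi)_\nabla\le1\Bigr\}.
\end{equation}

Fix $\chi\in C_c^\infty(\BB A_{1/5,5})$ with $\chi=1$ on $\BB A_{1/4,4}$. The annuli $V_k:=\BB A_{r_k/5,5r_k}(z)$ are disjoint. Given $\psi$ as in~\eqref{eqn-dual}, let $c_k$ be its mean over $V_k$ and put $\psi_k:=\chi((\cdot-z)/r_k)(\psi-c_k)$. The Poincar\'e inequality on $\BB A_{1/5,5}$ and scaling give $\int|\nabla\psi_k|^2\le p\int_{V_k}|\nabla\psi|^2$ for a universal $p\ge1$. Hence $\sum_k(\psi_k,\psi_k)_\nabla\le p$. Since $\int\rho_k\psi=\int\rho_k\psi_k$, we get from~\eqref{eqn-dual} and the Cauchy--Schwarz inequality that
\[
\Bigl(\int\sum_k\rho_k\psi\Bigr)^2\le\Bigl(\sum_k\Var(h,\rho_k)^{1/2}(\psi_k,\psi_k)_\nabla^{1/2}\Bigr)^2\le p\sum_k\Var(h,\rho_k).
\]
Taking the supremum over $\psi$ gives the hypothesis of Lemma~\ref{lem-holder}.
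\end{proof}

\begin{lem}\label{lem-cover}
For each $L>1$ there exists $A>0$ such that a.s.\ every point of $U$ lies in balls of arbitrarily small radius which are $(A,L)$-good for $(D_{h|_U},D_h^\phi)$.
\end{lem}

\begin{proof}
Let $A$ be given by Proposition~\ref{prop-small} with $\ep=25^{-5p}$, where $p$ is as in Lemma~\ref{lem-annuli}. Fix a compact set $K\subset U$. Let $\mcl Z_n$ be the set of points of $r_{2n}\BB Z^2$ at distance less than $r_{2n}$ from $K$. Then $\#\mcl Z_n=O(25^{4n})$, and for large $n$ the sets $\mcl Z_n$ lie in a fixed compact subset of $U$. By Proposition~\ref{prop-small} and Lemma~\ref{lem-annuli}, for large $n$ and each $z\in\mcl Z_n$,
\[
\BB P\Bigl[\bigcap_{k=n+1}^{2n}E_{r_k}(z)^c\Bigr]\le\ep^{n/p}=25^{-5n}.
\]
By a union bound and the Borel--Cantelli lemma, a.s.\ for all large $n$, each $z\in\mcl Z_n$ is the center of a good ball of radius between $r_{2n}$ and $r_n$. These balls cover $K$. To conclude, exhaust $U$ by countably many compact sets, noting that $A$ does not depend on $K$.
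\end{proof}

\subsection{A comparison principle for length metrics}

The remaining step involves no randomness.

\begin{lem}\label{lem-compare}
Let $D$ and $\wt D$ be continuous length metrics on $U$ and let $A,L>0$. If every point of $U$ lies in $(A,L)$-good balls of arbitrarily small radius, then $\wt D\le LD$.
\end{lem}

\begin{proof}
\textit{Step 1: setup.}
Let $C\in(0,\infty]$ be the supremum of $\wt D(a,b)/D(a,b)$ over distinct $a,b\in U$, and assume that $C>L$. With the convention $1/\infty=0$, define
\[
C':=\frac{A+L}{1+A/C}.
\]
Then
\begin{equation}\label{eqn-constants}
0<C'<C\qquad\text{and}\qquad A(1-C'/C)+L=C'.
\end{equation}
We will show that $\wt D\le C'D$, which contradicts the definition of $C$.

Let $P:[0,\ell]\to U$ be a path from $a$ to $b$ parameterized by $D$-length, and let $\delta>0$. The function $G(s):=\wt D(a,P(s))$ is continuous and $G(0)=0$. So there is a largest $t\in[0,\ell]$ with $G(t)\le\delta+C't$. It is enough to show that $t=\ell$, for then we can let $\delta\to0$ and take the infimum over $P$.

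Suppose that $t<\ell$. Then $G(t)=\delta+C't$ and
\begin{equation}\label{eqn-last}
G(s)-G(t)>C'(s-t),\qquad\forall s\in(t,\ell].
\end{equation}
In particular $0<G(t)<G(\ell)$, so $P(t)\notin\{a,b\}$.

\medskip\noindent\textit{Step 2: leaving a good ball.}
Choose a good ball $B_r(z)$ containing $P(t)$ which is so small that $a,b\notin\ol{B_{2r}(z)}$. Let $t_2$ be the first time after $t$ at which $P$ hits $\bdy B_{2r}(z)$. Let $t_1\in(t,t_2)$ be the last time before $t_2$ at which $P$ hits $\bdy B_r(z)$. Applying~\eqref{eqn-good} to $P|_{[t_1,t_2]}$ gives
\begin{equation}\label{eqn-crossing}
G(t_2)-G(t_1)\le L(t_2-t_1),\qquad\diam(\bdy B_r(z);\wt D)\le A(t_2-t_1).
\end{equation}

We claim that $\Delta:=G(t_1)-G(t)$ satisfies
\begin{equation}\label{eqn-two-bounds}
\Delta/C\le t_1-t\qquad\text{and}\qquad\Delta\le A(t_2-t_1).
\end{equation}
The first bound is trivial if $C=\infty$, and otherwise follows from $\Delta\le\wt D(P(t),P(t_1))\le C(t_1-t)$. For the second, observe that every path from $a$ to $P(t)$ meets $\bdy B_r(z)$. Since $\wt D$ is a length metric, $\wt D(a,\bdy B_r(z))\le G(t)$. As $P(t_1)\in\bdy B_r(z)$, it follows that $G(t_1)\le G(t)+\diam(\bdy B_r(z);\wt D)$. Now~\eqref{eqn-crossing} gives the second bound.

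\medskip\noindent\textit{Step 3: conclusion.}
By~\eqref{eqn-crossing}, \eqref{eqn-two-bounds}, and~\eqref{eqn-constants},
\begin{align*}
G(t_2)-G(t)&\le\frac{C'}{C}\Delta+\Bigl(1-\frac{C'}{C}\Bigr)\Delta+L(t_2-t_1)\\
&\le C'(t_1-t)+\bigl(A(1-C'/C)+L\bigr)(t_2-t_1)=C'(t_2-t).
\end{align*}
This contradicts~\eqref{eqn-last}, so $t=\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-one-sided}]
By Axiom I, $D_{h|_U}$ and $D_h^\phi$ are a.s.\ continuous length metrics on $U$. For each $L>1$, Lemmas~\ref{lem-cover} and~\ref{lem-compare} show that a.s.\ $D_h^\phi\le LD_{h|_U}$. Let $L$ decrease to $1$ along a sequence.
\end{proof}

\end{document}
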